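\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\qst}{$\mathfrak{Q}$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}

\title{Counting, context, and statistics:\\ from occupation numbers to Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi-set formulation of quantum mechanics describes particles by
occupation numbers alone, and recovers Fock space by postulating two
inner products in a fixed basis. In this paper, we classify all the
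ways of having occupation numbers in every basis. Suppose that each
mode of $\C^d$, $d\geq3$, has an observable with values in the natural
numbers, that orthogonal modes are compatible, and that the total is
the same in every basis. We prove that, up to a constant, these
observables are sums of integer multiples of commuting representations
of $\sld(\C)$. No linearity, continuity, symmetry group, or particle
label is assumed. We draw three consequences. First, the two inner
products can be derived, and we give necessary and sufficient
conditions for this. Second, we determine all bounded statistics that
exist in every dimension. Gentile's statistics of order $q$ is among
them exactly when $q+1$ is a power of two. Third, we give an exact
formula for the contextual fraction of particle counting, which answers
a question of Kurzy\'nski on state-independent contextuality.
\end{abstract}

\section{Introduction}

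Quantum particles can be counted even when they cannot be named. A
detector tells us how many photons occupy a mode, but never which ones.
It is natural to ask how much of the theory of identical particles is
already contained in such counting.

De Barros, Holik, and Krause \cite{BHK} argue that indistinguishability
should be a primitive notion, and that it is closely tied to
contextuality. Their formal result, based on \cite{DHK}, is a
construction of Fock space in the quasi-set theory \qst. They fix one
observable and form a vector space, the \qst-space, from the occupation
numbers of its eigenvalues. They equip it with one of two inner
products, a permanent or a determinant of Kronecker symbols, and
recover the canonical commutation or anticommutation relations. The
construction uses no particle labels. However, the two products are
chosen and not derived, and only one measurement context is considered.

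Later work has gone further by assuming a symmetry. Medina S\'anchez
and Daki\'c \cite{MD} suppose that the group $U(d)$ of one-particle
transformations is represented on the many-particle space, with phases
acting locally on the modes. They classify the resulting statistics and
single out bosons and fermions by an irreducibility condition.
Mekonnen, Galley, and M\"uller \cite{MGM} start from a representation
of the permutation group, and exclude parastatistics by strengthening
permutation invariance. Wang and Hazzard \cite{WH} construct further
statistics from postulated exchange relations. In each case, a group
action or an operator algebra is part of the input.

Here we assume neither. We require only that occupation numbers be
natural numbers, that they be jointly measurable within a context, and
that their total not depend on the context. Our main result,
Theorem~\ref{thm:main}, lists every model of these requirements. To our
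knowledge this classification is new. The action of the unitary group
is one of its conclusions, and the models of \cite{MD} with
non-negative occupations are a proper subclass of those it describes.

We proceed as follows. Section~\ref{sec:counting} introduces the
requirements and states the classification. Section~\ref{sec:BF}
derives the two inner products of \cite{BHK}. Section~\ref{sec:alt}
extends the classification of bounded statistics in \cite{MD} to our
weaker hypotheses. Section~\ref{sec:context} computes how contextual
counting is. The proof of the main theorem is in
Section~\ref{sec:proof}, which does not depend on
Sections~\ref{sec:BF}--\ref{sec:context}. We assume familiarity with
orthodox quantum mechanics and with the representations of $U(d)$, but
not with quasi-set theory.

\section{Occupation numbers and their contexts}\label{sec:counting}

Imagine that Alice has an adjustable interferometer followed by $d$
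counters. Each setting selects an orthonormal basis of the one-particle
space $\C^d$. We call a rank-one projection $p$ on $\C^d$ a
\emph{mode}, and a list $C$ of $d$ mutually orthogonal modes a
\emph{context}. A run of the experiment yields a \emph{pattern}
$m\in\N^d$, where $\N=\{0,1,2,\dots\}$.\footnote{In \qst, a pattern is
the list of the quasi-cardinals of the quasi-sets attached to the
modes. Quasi-cardinals belong to the classical part of \qst, so all our
arguments can be carried out there. Tensor powers will be used to name
representations, but they play no part in our postulates.} Throughout,
$d$ is finite and $d\geq3$.

Two contexts $C$ and $C'$ may share a mode $p$. Following \cite{BHK},
we regard ``the number of quanta in $p$, measured in $C$'' and ``the
number of quanta in $p$, measured in $C'$'' as indistinguishable
properties, and we do not suppose that they would give the same
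outcome. We suppose only that they have the same mean in every state.
They are then represented by a single operator $N(p)$.

\begin{dfn}
A \emph{sector with $n$ quanta} is a complex Hilbert space, of any
dimension, with a bounded self-adjoint operator $N(p)$ for each mode
$p$, such that
\begin{enumerate}
\item[O1.] the spectrum of $N(p)$ is contained in $\N$;
\item[O2.] $N(p)$ and $N(p')$ commute when $p$ and $p'$ are orthogonal;
\item[O3.] $\sum_{p\in C}N(p)=n$ for every context $C$.
\end{enumerate}
A nonzero sector is \emph{irreducible} if it has no proper nonzero
closed subspace invariant under all the $N(p)$. An \emph{occupation
system} is an orthogonal sum $\bigoplus_{n\geq0}\Hs_n$ of sectors, some
of which may be zero. The \emph{multiplicity} of a pattern in a context
is the dimension of the corresponding joint eigenspace.
\end{dfn}

Let us look at some models. For a partition $\lambda$ with at most $d$
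rows, let $\rho_\lambda$ be the irreducible $*$-representation of the
Lie algebra $\mathfrak{gl}_d(\C)$ with highest weight $\lambda$, acting
on $V_\lambda$. Then $N(p)=\rho_\lambda(p)$ is a sector with
$|\lambda|$ quanta. One row gives the bosonic sector $\Sym^n\C^d$, and
one column gives the fermionic sector $\Lambda^n\C^d$. From given
models we can make others. We may replace $p$ by its complex conjugate
$\bar p$. We may multiply $N$ by a positive integer $t$, so that quanta
travel in bundles of $t$. We may add a constant, and we may add the
counts of independent systems. Our main theorem says that nothing else
is possible.

\begin{thm}\label{thm:main}
\emph{(a)} For every sector with $n$ quanta there is a unique family of
mutually commuting bounded $*$-representations $\pi_t$ of $\sld(\C)$,
indexed by $t\in\Z\setminus\{0\}$ and almost all zero, such that
\begin{equation}\label{eq:main}
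N(p)=\frac nd+\sum_{t\neq0}t\,\pi_t\Big(p-\frac1dI\Big).
\end{equation}
\emph{(b)} Every sector is an orthogonal sum of irreducible sectors. Up
to unitary equivalence, and without repetitions, these are the spaces
$\bigotimes_{t\neq0}V_{\lambda^t}$ with
\begin{equation}\label{eq:irred}
N(p)=c+\sum_{t>0}t\,\big(\rho_{\lambda^t}(p)+\rho_{\lambda^{-t}}(\bar p)\big).
\end{equation}
Here each term acts on its own factor, $c\in\N$, each $\lambda^t$ is a
possibly empty partition with fewer than $d$ rows, and
$n=cd+\sum_t|t|\,|\lambda^t|$.
\end{thm}

The hypothesis $d\geq3$ is needed. For $d=2$, different contexts share
no mode, and the operators can be chosen independently in each
context.\footnote{If the one-particle space is infinite-dimensional,
the theorem applies to each of its subspaces of finite dimension at
least three, on the states that have no quanta in the orthogonal
complement.}

Two consequences will be used repeatedly. Since $SU(d)$ is simply
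connected, $\sum_t\pi_t$ integrates to a norm-continuous unitary
representation $R$, and \eqref{eq:main} gives
\begin{equation}\label{eq:cov}
N(upu^*)=R(u)N(p)R(u)^*,\qquad u\in SU(d).
\end{equation}
Thus every occupation system is covariant, and multiplicities do not
depend on the context. Next, the patterns of the irreducible sector
\eqref{eq:irred}, with their multiplicities, are the sums
\begin{equation}\label{eq:patterns}
m=(c,\dots,c)+\sum_t|t|\,\mu^t,
\end{equation}
where $\mu^t\in\N^d$ runs over the weights of $V_{\lambda^t}$, counted
with multiplicity. The lexicographically largest pattern has
$\mu^t=\lambda^t$ for all $t$. The largest eigenvalue of $N(p)$ is
$c+\sum_t|t|\lambda^t_1$.

\section{Bosons and fermions without symmetrization}\label{sec:BF}

The idea behind the \qst-spaces is that a pattern is a complete
description of a basis state. We express it as follows.

\begin{dfn}
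Let $q\in\{1,2,\dots,\infty\}$. An occupation system is
\emph{label-free of order $q$} if every pattern with all $m_i\leq q$
has multiplicity one, and no other pattern occurs.
\end{dfn}

The fermionic and bosonic \qst-spaces correspond to $q=1$ and
$q=\infty$. The other values give Gentile's intermediate statistics
\cite{Gentile}. One might expect this way of counting to determine the
theory. The next example shows that it does not.

\begin{exa}\label{ex:binary}
Take $r$ independent fermionic Fock spaces over $\C^d$, with number
operators $N_0,\dots,N_{r-1}$, and put $N(p)=\sum_j2^jN_j(p)$. Binary
expansions are unique, so this system is label-free of order $2^r-1$.
We may also take $r=\infty$, with basis vectors in which almost all
factors are in the vacuum. The states are then counted exactly as
bosonic states are, in every context. Yet the pattern $(1,1,0,\dots,0)$
is unchanged by any mixing of the first two modes, whereas two bosons
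always leave a balanced beam splitter together.
\end{exa}

Alice can detect bundles by turning her apparatus slightly. For
orthonormal vectors $v,w$, let $p_\theta$ project onto
$v\cos\theta+w\sin\theta$. We say that a sector has \emph{single
transfers} if, for all such $v,w$ and every eigenstate of $N(p_0)$, the
probability that $N(p_\theta)$ differs from the original eigenvalue by
two or more is $o(\theta^2)$ as $\theta\to0$.

\begin{lem}\label{lem:single}
A sector has single transfers if and only if $\pi_t=0$ for $|t|\geq2$.
\end{lem}

\begin{proof}
By \eqref{eq:cov} we may take $v,w$ to be the first two standard basis
vectors. Let $e_{ij}$ be the matrix units. Then
$N(p_\theta)=e^{\theta\Gamma}N(p_0)e^{-\theta\Gamma}$ with
$\Gamma=\sum_t\pi_t(e_{21}-e_{12})$. By \eqref{eq:main}, the part of
$\Gamma$ that shifts $N(p_0)$ by $s\neq0$ is
$\Gamma_s=\pi_{-s}(e_{21})-\pi_s(e_{12})$. In an eigenstate $\psi$, a
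shift by $s$ therefore has probability
$\theta^2\|\Gamma_s\psi\|^2+o(\theta^2)$. So the sector has single
transfers exactly when $\Gamma_s=0$ for $|s|\geq2$. If $\Gamma_s=0$,
then $\pi_s(e_{12})=\pi_{-s}(e_{21})$ commutes with $\pi_s(e_{21})$.
Hence $\pi_s(e_{11}-e_{22})=0$, and $\pi_s=0$ because $\sld(\C)$ is
simple. The converse is immediate.
\end{proof}

\begin{thm}\label{thm:BF}
For a label-free system of order $q$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every sector has single transfers.
\item[(ii)] Every nonzero sector is irreducible.
\item[(iii)] Either $q=\infty$ and each $\Hs_n$ is equivalent to
$\Sym^n\C^d$, or $q=1$ and each $\Hs_n$ is equivalent to
$\Lambda^n\C^d$. The equivalence is a unitary or antiunitary map that
intertwines all the $N(p)$.
\end{enumerate}
For $q=1$, all three conditions always hold.
\end{thm}

\begin{proof}
We omit trailing zeros in patterns and weights.

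(i)$\Rightarrow$(ii). By Lemma~\ref{lem:single} and
\eqref{eq:patterns}, the patterns of an irreducible summand of $\Hs_n$
are the weights of $\det^c\otimes V_{\lambda^1}\otimes
V_{\lambda^{-1}}$, a polynomial representation of $U(d)$ of degree $n$.
Every such representation contains the weights of total $n$ whose $d$
entries differ by at most one, because these are lowest in the
dominance order. Two summands would give such a pattern multiplicity at
least two.

(ii)$\Rightarrow$(iii). Write each nonzero sector in the form
\eqref{eq:irred}. By a factor we mean one with $\lambda^t$ nonempty.

Let $q=1$. Then $c+\sum_t|t|\lambda_1^t\leq1$. Either there is no
factor and $n\in\{0,d\}$, or $c=0$ and there is exactly one factor,
which has $|t|=1$ and one column. This is $\Lambda^n\C^d$.

Let $q=\infty$ and $n\geq1$. The largest pattern is $(n)$, so $c=0$ and
each factor has one row. The pattern $(n-1,1)$ requires a factor
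$\Sym^k\C^d$ with $|t|=1$. Any other factor has an index $s$ with
$|s|>k$. Otherwise, $(n-|s|,|s|)$ would occur twice, by moving $|s|$
quanta of the first factor or one bundle of the other. Suppose $k<n$,
and consider the pattern $(n-k-1,k,1)$. The other factors cannot
contribute to its second and third entries, which are at most $k$. The
first factor would have to supply $k+1$ quanta, which is impossible.
Hence $k=n$.

In both cases, $t=1$ gives a unitary equivalence, and $t=-1$ gives an
antiunitary one by complex conjugation.

Finally, let $2\leq q<\infty$ and take $n=q+1$. The largest pattern is
$(q,1)$. So $c=0$, one factor has $|t|=1$ and shape $(k,1)$, and all
the others have one row. If $k\geq2$, the weight $(k-1,1,1)$ of
$V_{(k,1)}$ has multiplicity two. Thus $k=1$, and this factor is
$\Lambda^2\C^d$. It can contribute only $(1,1)$ to the pattern
$(q-1,2)$. The remaining quantum in the second mode requires a factor
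$\Sym^l\C^d$ with $l\geq1$ and $|t|=1$. But
\[
(1,1,0)+(l-1,0,1)=(1,0,1)+(l-1,1,0),
\]
so some pattern has multiplicity at least two. This case cannot occur.

(iii)$\Rightarrow$(i) follows from Lemma~\ref{lem:single}. If $q=1$,
the inequality $\sum_t|t|\lambda^t_1\leq1$ holds in every irreducible
summand, so the same lemma gives (i).
\end{proof}

We can now read off the inner products. Take contexts given by
orthonormal bases $(v_i)$ and $(w_j)$, and patterns $m,m'$ with total
$n$. Let $A$ be the $n\times n$ matrix obtained from
$(\langle v_i,w_j\rangle)$ by taking row $i$ exactly $m_i$ times and
column $j$ exactly $m'_j$ times. By (iii), the transition probability
from $m$ in the first context to $m'$ in the second is
\begin{equation}\label{eq:perdet}
\frac{|\per A|^2}{\prod_im_i!\prod_jm'_j!}\quad(q=\infty),
\qquad\qquad |\det A|^2\quad(q=1).
\end{equation}
When the two bases coincide, $\per A$ and $\det A$ are the two products
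postulated in \cite{BHK}. The choice between a unitary and an
antiunitary map in each sector does not affect \eqref{eq:perdet}. The
usual creation and annihilation operators can then be defined on the
spaces in (iii).

In short, Fermi counting forces the determinant with no further
assumption. Bose counting forces the permanent under either of (i) and
(ii), and Example~\ref{ex:binary} shows that some such condition is
necessary.

\section{Alternative statistics}\label{sec:alt}

Let us now allow both bundles and internal degrees of freedom. Let
$F(x)=\sum_kf_kx^k$ be a polynomial with coefficients in $\N$ and
$f_0>0$. We call $F$ \emph{admissible} if, for every $d\geq3$, there is
an occupation system in which each pattern $m$ has multiplicity
$f_{m_1}\cdots f_{m_d}$.

If the $N(p)$ are required to generate a representation of $U(d)$, the
partition theorem of \cite{MD} says that the possible polynomials are
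those whose zeros are all real and negative. Without that requirement,
the answer is as follows.

\begin{thm}\label{thm:partition}
$F$ is admissible if and only if it is a finite product
$F(x)=\prod_{t\geq1}F_t(x^t)$, where each $F_t$ is a polynomial with
coefficients in $\N$ whose zeros, if any, are real and negative.
\end{thm}

We use a special case of the Vershik--Kerov theorem \cite{VK,OO}. Let
$s_\lambda$ be the Schur polynomial in $d$ variables. Suppose that
$\lambda=\lambda(d)$ has at most $q$ columns, with $q$ fixed, and that
their lengths divided by $d$ tend to $\beta_1,\dots,\beta_q$ as
$d\to\infty$. Then, coefficient by coefficient,
\begin{equation}\label{eq:VK}
\frac{s_\lambda(x,y,1,\dots,1)}{s_\lambda(1,\dots,1)}\longrightarrow
\prod_{j=1}^q(1-\beta_j+\beta_jx)(1-\beta_j+\beta_jy).
\end{equation}
Since $[0,1]^q$ is compact, a subsequence argument makes this uniform.
If $\beta_j$ is taken to be the $j$th column length divided by $d$, the
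difference between the two sides tends to zero uniformly over all
$\lambda$ with at most $q$ columns.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Suppose that $F$ has the stated form, and write
$F_t(x)=F_t(0)\prod_j(1+b_jx)$ with $b_j>0$. The dual Cauchy identity
gives
$\prod_iF_t(x_i)=F_t(0)^d\sum_\lambda s_{\lambda'}(b)s_\lambda(x)$,
where $\lambda'$ is the conjugate partition. The coefficients are
non-negative, and they are integers because the left side has integer
coefficients. So, as in \cite{MD}, this is the character of a
polynomial representation $\rho_t$. The operators
$N(p)=\sum_tt\rho_t(p)$ on the tensor product realize $F$.

Conversely, let $F$ be admissible of degree $q$. We may assume
$q\geq1$. Put $G=F/F(1)$, and let $\mathcal K$ be the compact set of
polynomials
\[
\Phi(x)=\prod_{j=1}^q(1-\beta_j+\beta_jx^{t_j}),\qquad
\beta_j\in[0,1],\quad t_j\in\{1,\dots,q\}.
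\]
For each $d$ the system is finite-dimensional. In its maximally mixed
state, the first two occupation numbers have generating function
$G(x)G(y)$. This is a convex combination of the corresponding functions
of the irreducible summands, and each summand satisfies
$c+\sum_t|t|\lambda_1^t\leq q$. By \eqref{eq:patterns} and
\eqref{eq:VK}, each of those functions is $\Phi(x)\Phi(y)+o(1)$ for
some $\Phi\in\mathcal K$, uniformly as $d\to\infty$. Passing to a weak
limit, we obtain a probability measure $\kappa$ on $\mathcal K$ with
\[
G(x)G(y)=\int\Phi(x)\Phi(y)\,d\kappa(\Phi).
\]
Setting $y=1$ and $y=x$ shows that $\int(\Phi(x)-G(x))^2\,d\kappa=0$
for every real $x$. Hence $G\in\mathcal K$. Since $G(0)>0$, we have
\[
F(x)=f_0\prod_j(1+b_jx^{t_j}),\qquad b_j>0,\quad 1\leq t_j\leq q.
\]
The $b_j$ are algebraic, because the zeros of $F$ are.

It remains to obtain integer coefficients. Let $t$ be the least of the
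$t_j$, put $P_t(x)=\prod_{j:\,t_j=t}(1+b_jx)$, and let $L=q!$. If
$\ell\equiv1\pmod L$, then $t_j$ divides $t\ell$ only when $t_j=t$. The
coefficient of $x^{t\ell}$ in $\log(F/f_0)$ is rational, and it equals
$\pm\ell^{-1}\sum_{j:\,t_j=t}b_j^\ell$. Thus
\[
\sum_br_b\,b\,(b^L)^k\in\mathbb Q\qquad(k\geq0),
\]
where $b$ runs over the distinct $b_j$ in $P_t$ and $r_b$ is the
multiplicity of $b$. Apply an automorphism $\sigma$ of the field of
algebraic numbers. Geometric sequences with distinct ratios are
linearly independent, so for each $b$ there is a $b'$ with
$\sigma(b)^L=b'^L$ and $r_b\sigma(b)=r_{b'}b'$. The second equation
makes $\sigma(b)$ positive. The first then gives $\sigma(b)=b'$, and so
$r_b=r_{b'}$. Therefore $P_t$ has rational coefficients.

Dividing by $P_t(x^t)$ and repeating, we get
$F=f_0\prod_tP_t(x^t)$ with every $P_t$ rational. Rescale each $P_t$ to
a primitive polynomial with coefficients in $\N$. By Gauss's lemma, the
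remaining constant is a positive integer, which we absorb into $F_1$.
\end{proof}

\begin{cor}\label{cor:gentile}
Let $S\subset\N$ be finite, with $0\in S$. Then $\sum_{s\in S}x^s$ is
admissible if and only if it equals $\prod_{j=1}^r(1+x^{t_j})$ for some
positive integers $t_j$. In particular, label-free systems of finite
order $q$ exist for all $d\geq3$ if and only if $q+1$ is a power of
two.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:partition}, each $F_t$ now has constant term $1$.
If $F_t=\prod_j(1+b_jx)$ is not constant, then
$\sum_jb_j\leq f_t\leq1$, while $\prod_jb_j$ is a positive integer.
This forces $F_t=1+x$. For $S=\{0,\dots,q\}$, setting $x=1$ gives
$q+1=2^r$. The converses follow from the theorem and
Example~\ref{ex:binary}.
\end{proof}

Gentile's statistics is usually rejected because its occupation bound
does not survive a change of basis \cite{Greenberg,Poly}. That argument
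presupposes how a change of basis acts on many-particle states.
Corollary~\ref{cor:gentile} shows what remains without this
presupposition. The orders $3,7,15,\dots$ can be realized by bundles,
and no choice of operators realizes the other intermediate orders in
all dimensions.

\section{Connecting counting to contextuality}\label{sec:context}

So far, indistinguishable properties have shared their statistics. Let
us see what happens if they must also share their values. Following
Kurzy\'nski \cite{Kur}, a \emph{valuation} on a finite family
$\mathcal C$ of contexts assigns a natural number to each mode in the
family, with the same total in every context. He studied a family of
eighteen modes in $\C^4$. He asked whether several bosons or fermions
exhibit state-independent contextuality for arbitrary $d$, and whether
they admit proofs of the Greenberger--Horne--Zeilinger (GHZ) type.

Let $\omega$ be a density operator on an occupation system, and let
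$P_C(m)$ be the probability of the pattern $m$ in the context $C$. Give
non-negative weights to the valuations on $\mathcal C$ so that, for all
$C\in\mathcal C$ and all $m$, those that restrict to $m$ on $C$ have
total weight at most $P_C(m)$. The supremum $\nu_{\mathcal C}(\omega)$
of the total weight is the \emph{noncontextual fraction} \cite{ABM}.
The value $0$ means that no run of the experiment can be explained by a
valuation. We put $\nu(\omega)=\inf_{\mathcal C}\nu_{\mathcal
C}(\omega)$.

We need Gleason's theorem \cite{Gleason}: if $d\geq3$, a non-negative
function on modes with the same sum in every context has the form
$p\mapsto\tr(\gamma p)$ for some matrix $\gamma$. The next lemma
extends its familiar consequence for $n=1$ \cite{Bell}.

\begin{lem}\label{lem:const}
For each $n$ and each context $C$, there is a finite family containing
$C$ on which every valuation with total $n$ is constant on $C$.
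\end{lem}

\begin{proof}
Otherwise, compactness of the space of functions from modes to
$\{0,\dots,n\}$ gives a function that has total $n$ in every context
and is not constant on $C$. By Gleason's theorem it is continuous. An
integer-valued continuous function on the connected space of modes is
constant, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:ncf}
For every state of every occupation system,
\[
\nu(\omega)=\sum_{k\geq0}\,\min_C\,P_C(k,\dots,k).
\]
\end{thm}

\begin{proof}
The minima exist by \eqref{eq:cov}. Giving the constant valuation $k$
the weight $\min_CP_C(k,\dots,k)$ proves the lower bound on $\nu$.

For the upper bound, fix $n_0$. For each $n\leq n_0$, choose a context
$C_n$, taking a minimizing one when $n=kd$. Let $\mathcal C$ be the
union of the families that Lemma~\ref{lem:const} provides. If $d$ does
not divide $n$, there is no valuation on $\mathcal C$ with total $n$.
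If $n=kd$, such valuations have total weight at most
$P_{C_n}(k,\dots,k)$. The remaining valuations have total weight at
most the probability of more than $n_0$ quanta, which tends to zero as
$n_0\to\infty$.
\end{proof}

\begin{cor}\label{cor:ncf}
\emph{(a)} If $d$ does not divide $n$, some finite family admits no
valuation with total $n$. This covers all fermionic sectors with
$0<n<d$.

\emph{(b)} For $n=kd>0$ bosons, let $D=\binom{n+d-1}{n}$. Then
$\max_\omega\nu(\omega)=1/D$. For each $\varepsilon>0$, a single finite
family gives $\nu_{\mathcal C}(\omega)\leq1/D+\varepsilon$ for all
$\omega$. Every pure state has $\nu_{\mathcal C}(\omega)=0$ for some
finite family.

\emph{(c)} Put one particle in each mode of a context. Then $\nu=0$ for
bosons and $\nu=1$ for fermions. For labeled particles in a product
state, with counters that ignore the labels, $\nu=d!/d^d$.
\end{cor}

\begin{proof}
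Part (a) follows from Lemma~\ref{lem:const}.

For (b), let $\varphi$ be a unit vector with pattern $(k,\dots,k)$ in a
fixed context. In the context rotated by $u$, this pattern has
probability $\langle R(u)\varphi,\omega R(u)\varphi\rangle$. By Schur's
lemma, its average over $SU(d)$ is $1/D$, and for the maximally mixed
state it is constant. This gives the maximum. These functions of $u$
are equicontinuous, so a single finite set of contexts comes within
$\varepsilon$ of the minimum for every $\omega$. Apply
Lemma~\ref{lem:const} to each of these contexts and take the union.

For a pure state $\psi$, we use Gichev's theorem \cite{Gichev}. On a
compact connected Riemannian manifold with vanishing first de Rham
cohomology, any two real Laplace eigenfunctions with the same nonzero
eigenvalue have a common zero. Since $R$ is irreducible and nontrivial,
this applies to the real and imaginary parts of
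$\langle\psi,R(u)\varphi\rangle$ on $SU(d)$ with a bi-invariant metric.
So the uniform pattern has probability zero in some context, and we
apply Lemma~\ref{lem:const} to that context.

In (c), the bosonic value follows from (b), and the fermionic sector is
one-dimensional. For labeled particles, the space is
$(\C^d)^{\otimes d}$ and $N(p)$ is the sum of the $d$ one-particle
copies of $p$. The pattern $(1,\dots,1)$ in the context rotated by $u$
has probability $\per(|u_{ij}|^2)$. By the Egorychev--Falikman theorem
\cite{Ego,Fal}, the permanent of a doubly stochastic $d\times d$ matrix
is at least $d!/d^d$. The Fourier basis attains this value.
\end{proof}

Parts (a) and (b) answer both of Kurzy\'nski's questions in the
affirmative, although the compactness argument gives no bound on the
size of the families. Part (c) qualifies the thesis of \cite{BHK}.
Identifying the values of indistinguishable \emph{properties} is always
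what produces the contradiction. Removing the identity of the
\emph{particles}, however, can move the noncontextual fraction all the
way to either extreme.\footnote{Asadian and Cabello \cite{AC} found
that, in a different measurement scheme, bosonic indistinguishability
is necessary for maximal contextuality.}

\section{Deriving second quantization from counting}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. Gleason's theorem first
turns $N$ into a linear map that preserves commutativity. Such maps are
well understood when they act on a matrix space of fixed size
\cite{CJR} or are surjective \cite{BEPV}, and we borrow the identity
\eqref{eq:J} from that theory. For $n=1$, our theorem reduces to the
splitting of a Jordan homomorphism into a homomorphism and an
antihomomorphism \cite{JR}. For general $n$, our map is neither
surjective nor a Jordan homomorphism. We use instead the grading that
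the integer spectra provide.

\subsection{A linear structure}

Fix a sector $\Hs$ with $n$ quanta. For each $\psi\in\Hs$, Gleason's
theorem gives $\langle\psi,N(p)\psi\rangle=\tr(\gamma_\psi p)$. Every
linear relation among modes is therefore satisfied by their operators.
Hence $N$ extends to a linear, $*$-preserving map from the $d\times d$
complex matrices to the bounded operators on $\Hs$.

By O2 and the spectral theorem, $[N(a),N(a^2)]=0$ for Hermitian $a$.
This identity is polynomial in $a$, so it holds for all complex
matrices. Writing $a\circ b=ab+ba$ and polarizing, we get
\begin{equation}\label{eq:J}
[N(a),N(b\circ c)]+[N(b),N(c\circ a)]+[N(c),N(a\circ b)]=0.
\end{equation}
Put $H_i=N(e_{ii})$ and $E_{ij}=N(e_{ij})$ for $i\neq j$. For distinct
$i,j,k$, take $(a,b,c)$ to be $(e_{ii},e_{ik},e_{kj})$, then
$(e_{ij},e_{ik},e_{kk})$, and then $(e_{ij},e_{jk},e_{ki})$. We obtain
\begin{gather}
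[E_{ik},E_{kj}]=[H_i,E_{ij}],\label{eq:A}\\
[E_{ij},E_{ik}]=0=[E_{ji},E_{ki}],\label{eq:B}\\
[E_{ij},E_{ji}]+[E_{jk},E_{kj}]+[E_{ki},E_{ik}]=0,\label{eq:C}
\end{gather}
where the second equation in \eqref{eq:B} is the adjoint of the first.
Moreover, $e_{ij}$ is a linear combination of modes in the $(i,j)$
coordinate plane. By O2, $E_{ij}$ commutes with $H_k$ and $E_{kl}$
whenever $k,l\notin\{i,j\}$.

\subsection{Transfers of a definite size}

Let $Q_m$ be the joint spectral projections of $H_1,\dots,H_d$. Only
finitely many are nonzero. Every bounded operator $T$ is uniquely a
finite sum of components $\sum_mQ_{m+\alpha}TQ_m$ of \emph{degree}
$\alpha\in\Z^d$, with $\sum_i\alpha_i=0$. Degrees add under
multiplication, and $[H_i,\,\cdot\,]$ multiplies a component of degree
$\alpha$ by $\alpha_i$.

Let $\epsilon_i$ be the standard basis of $\Z^d$. Since $E_{ij}$
commutes with $H_k$ for $k\neq i,j$, we have a finite sum
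\[
E_{ij}=\sum_{t\in\Z}E_{ij}^t,\qquad
\deg E_{ij}^t=t(\epsilon_i-\epsilon_j),\qquad (E_{ij}^t)^*=E_{ji}^t.
\]
The operator $E^t_{ij}$ moves $t$ quanta from mode $j$ to mode $i$.

If $\{i,j\}\neq\{k,l\}$, then $\epsilon_i-\epsilon_j$ and
$\epsilon_k-\epsilon_l$ are linearly independent. So the commutators
$[E_{ij}^s,E_{kl}^t]$ have different degrees for different pairs
$(s,t)$. Also, $s(\epsilon_i-\epsilon_k)+t(\epsilon_k-\epsilon_j)$ is a
multiple of $\epsilon_i-\epsilon_j$ only when $s=t$. Comparing degrees
in \eqref{eq:A}, in \eqref{eq:B}, and in the relation for four distinct
indices, we find
\begin{align}
[E_{ik}^s,E_{kj}^t]&=\delta_{st}\,t\,E_{ij}^t
 &&(i,j,k\text{ distinct}),\label{eq:R1}\\
[E_{ij}^s,E_{kl}^t]&=0
 &&(\{i,j\}\neq\{k,l\},\ j\neq k,\ i\neq l).\label{eq:R2}
\end{align}
It follows that transfers of different sizes always commute:
\begin{equation}\label{eq:R3}
[E_{ij}^s,E_{kl}^t]=0\qquad\text{whenever }s\neq t.
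\end{equation}
For $\{i,j\}\neq\{k,l\}$, this is contained in \eqref{eq:R1} and
\eqref{eq:R2}. For $\{i,j\}=\{k,l\}$, we may assume $s\neq0$ and choose
a third index $h$. Then $E_{ij}^s=s^{-1}[E_{ih}^s,E_{hj}^s]$, and
$E_{kl}^t$ commutes with both entries of this bracket by the previous
case.

\subsection{The representations}

Fix $t\neq0$, and put $X_{ij}=E_{ij}^t/t$ and
$K_{ij}=[X_{ij},X_{ji}]$. Then $K_{ij}^*=K_{ij}=-K_{ji}$. The relations
$[X_{ik},X_{kj}]=X_{ij}$ and \eqref{eq:R2} are the Steinberg relations
for $\sld(\C)$. We recall why they give a representation. For distinct
$i,j,k$, the Jacobi identity yields
\begin{align*}
K_{ij}&=[[X_{ik},X_{kj}],X_{ji}]
 =[X_{ik},X_{ki}]+[X_{kj},X_{jk}]=K_{ik}+K_{kj},\\
[K_{ij},X_{ik}]&=[X_{ij},[X_{ji},X_{ik}]]=X_{ik}.
\end{align*}
By the first line, there is a well-defined linear, $*$-preserving map
$\pi_t$ on $\sld(\C)$ with $\pi_t(e_{ij})=X_{ij}$ and
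$\pi_t(e_{ii}-e_{jj})=K_{ij}$. Next, we claim that
\[
[K_{ij},X_{kl}]=(\delta_{ik}-\delta_{il}-\delta_{jk}+\delta_{jl})X_{kl}.
\]
If $\{i,j\}$ and $\{k,l\}$ share exactly one index, this follows from
the second line by exchanging $i$ and $j$ or taking adjoints. If they
share none, it follows from \eqref{eq:R2}. If they coincide, it follows
by writing $X_{kl}=[X_{kh},X_{hl}]$. The formula also implies
$[K_{ij},K_{kl}]=0$. Thus $\pi_t$ preserves all brackets. By
\eqref{eq:R3}, the different $\pi_t$ commute with one another and with
every $E^0_{ij}$.

\subsection{The remainder is constant}

Consider the linear, $*$-preserving map
\[
Z(a)=N(a)-\sum_{t\neq0}t\,\pi_t\Big(a-\frac{\tr a}{d}I\Big).
\]
We first show that its values commute with one another and with all the
$\pi_t$. We have $Z(e_{ij})=E_{ij}^0$ for $i\neq j$. The operators
$H_i$ and $\sum_tt\pi_t(e_{ii}-I/d)$ have the same commutator with
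$E_{kl}^s$ for every $s\in\Z$, namely
$s(\delta_{ik}-\delta_{il})E_{kl}^s$. So $Z(e_{ii})$ commutes with
every $E_{kl}^s$. It has degree zero, so it also commutes with every
$H_j$, and hence with every $Z(e_{jj})$. By \eqref{eq:R1} and
\eqref{eq:R2}, $E_{ij}^0$ commutes with $E_{kl}^0$ when
$\{i,j\}\neq\{k,l\}$.

Only $D_{ij}=[E_{ij}^0,E_{ji}^0]$ is left. By \eqref{eq:R3},
\[
[E_{ij},E_{ji}]=D_{ij}+\sum_{t\neq0}t^2\pi_t(e_{ii}-e_{jj}),
\]
so \eqref{eq:C} gives $D_{ij}=-D_{jk}-D_{ki}$. Therefore $D_{ij}$
commutes with $E_{ij}^0$ and with its adjoint. Write
$E_{ij}^0=A+\mathrm iB$ with $A,B$ self-adjoint. Then
$D_{ij}=-2\mathrm i[A,B]$ commutes with $A$, and for real $\tau$,
\[
e^{\mathrm i\tau A}Be^{-\mathrm i\tau A}=B+\mathrm i\tau[A,B].
\]
The left side has constant norm, so $D_{ij}=0$.

We now use integrality a second time. Each $\pi_t$ integrates to a
unitary representation of $SU(d)$. Since
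$\exp(2\pi\mathrm i(dp-I))=I$, the spectrum of $\pi_t(p-I/d)$ lies in
$\frac1d\Z$. By what we have just shown, this operator commutes with
$N(p)$. So O1 implies that $Z(p)$ has spectrum in $\frac1d\Z$. Because
$Z(p)$ and $Z(p')$ commute, the same is true of $Z(p)-Z(p')$. This
self-adjoint operator is therefore zero or of norm at least $1/d$. But
$Z$ is linear, hence continuous, and the space of modes is connected.
Thus $Z(p)$ does not depend on $p$. Summing over a context gives
$Z(p)=n/d$, which proves \eqref{eq:main}.

In any decomposition of the form \eqref{eq:main}, the operator
$t\pi_t(e_{ij})$ has degree $t(\epsilon_i-\epsilon_j)$, and so it
equals $E_{ij}^t$. This proves uniqueness and completes part (a).

\subsection{Irreducible sectors}

The projections $Q_m$ are polynomials in the $H_i$. Hence the $N(p)$
and the values of the $\pi_t$ generate the same unital algebra. Thus
they have the same invariant subspaces and, by uniqueness, the same
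unitary equivalences. Together, the $\pi_t$ integrate to a unitary
representation of a finite product of copies of $SU(d)$. By the
Peter--Weyl theorem, it is an orthogonal sum of tensor products of
finite-dimensional irreducible representations.

Consider one summand. For $t>0$, the representation $\pi_t$ is the
restriction of $\rho_{\lambda^t}$ for a unique partition with fewer
than $d$ rows. For $t<0$, the same is true of
$a\mapsto-\pi_t(a^{\mathsf T})$. Since $p^{\mathsf T}=\bar p$,
substitution in \eqref{eq:main} gives \eqref{eq:irred} with
$c=(n-\sum_t|t|\,|\lambda^t|)/d$. The least eigenvalue of
$\rho_{\lambda^t}(p)$ is $\lambda^t_d=0$. So $c$ is the least
eigenvalue of $N(p)$, and $c\in\N$. Conversely, \eqref{eq:irred}
satisfies O1--O3, as we saw in Section~\ref{sec:counting}. This proves
part (b).\hfill$\square$

\section{Conclusions}

The construction of \cite{BHK} showed that Fock space can be written
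down without naming the particles. We have asked what such a
description forces once it is required in all contexts together. We
reach the following conclusions.

\begin{description}
\item[1.] Counting determines the form of second quantization. In three
or more modes, O1--O3 imply linearity, continuity, and unitary
covariance. Beyond ordinary representations, the only freedom is to
bundle quanta, to conjugate modes, and to combine the resulting
systems.

\item[2.] The two inner products need not be postulated. A label-free
system is bosonic or fermionic exactly when its quanta move one at a
time or, equivalently, when its sectors are irreducible. If we drop
these conditions, the bounded statistics that exist in all dimensions
are those of Theorem~\ref{thm:partition}.

\item[3.] Only perfectly uniform patterns contribute to the
noncontextual fraction of counting. Every state with a fixed positive
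number of bosons is contextual, and so is every state of $n$ fermions
with $0<n<d$.
\end{description}

We have taken complex Hilbert spaces and the Born rule for granted, and
nothing here connects statistics with spin. We have also not classified
unbounded statistics in the presence of bundles.
Example~\ref{ex:binary} shows that infinite products must enter such a
classification.

\end{document}
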